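# CHAINING OF MAGNETIC COLLOIDS IN THE STEADY STATE OF AN ELONGATIONAL FLOW

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the association of field-aligned dipolar spheres in an arbitrary elongational flow, starting from the pair Smoluchowski equation. At strong coupling, bound pairs have the Boltzmann-like distribution used in earlier work, multiplied by an amplitude which depends on the flow. We obtain this amplitude as a ratio of two fluxes, and find its exponent for every flow and its prefactor for axisymmetric flows. It reverses the predicted enhancement of chaining. At dipolar coupling $\lambda$ and Péclet number $P$, the association constant falls as $\exp(-\mathrm{const}\,\lambda^{2/5}P^{3/5})$ in every geometry except uniaxial compression along the field. Compression at $|P|=3/5$ is asymptotically the optimal flow, and multiplies the association constant by about $0.628\,\lambda^{2/5}$.

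## 1. Introduction

Magnetic particles aligned by a strong field attract one another head to tail and form chains. In a liquid at rest, the mean size of a chain is governed by an association constant, which is an integral of the pair correlation function over the bonding region [1, 2].

Pérez-Castillo, Pérez-Madrid, Rubí and Bossis [3] extended this description to elongational flows. Such a flow derives from a potential [4], and they identified the pair correlation function with the Boltzmann factor of the magnetic and flow energies. They concluded that stretching promotes chaining, most strongly when it is axisymmetric and parallel to the field.

That factor is appropriate for the shape of a chain with a fixed number of particles [5], where its normalization is immaterial. To count bonds, however, one needs the normalization relative to distant, uncorrelated pairs. The flow potential is unbounded at large distances, so its Boltzmann factor does not provide this normalization. The actual steady state carries a current.

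Other work has treated the formation and rupture of aggregates in flow through force balances [6], kinetic models of chain growth [7], orientation-averaged activated rates [8, 9], and trajectories of non-Brownian polarized pairs [10]. To our knowledge, the steady association constant of Brownian dipoles in an elongational flow has not been derived from the three-dimensional pair equation. We derive it here within the model of Ref. [3], without angular averaging and with control of the errors. We draw on the capacity method for Kramers' problem [11, 12] and on the boundary-layer profile of convective mass transfer [13].

Section 2 formulates the problem. In section 3 we find the pair correlation function of bound particles up to an amplitude, which is evaluated in section 4. Section 5 deals with the association constant, the optimal flow and the size of a chain. The conclusions follow, and the longer proofs are given in the Appendix.

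## 2. A pair of dipoles in external flow

The particles are hard spheres of diameter $d$, friction coefficient $\xi$ and magnetic moment $m\mathbf e$, where $\mathbf e$ is the field direction. As in Ref. [3], hydrodynamic interactions are neglected. The velocity gradient $A$ is symmetric and traceless. We write the separation of a pair, in units of $d$, as $\mathbf x=r\mathbf n$ with $|\mathbf n|=1$, and define

$$\lambda=\frac{m^2}{d^3k_BT},\qquad E=\frac{\xi d^2}{2k_BT}A,\qquad D=3\mathbf{ee}-I .$$

The energy of the pair is $-k_BT\Phi$, where

$$\Phi(\mathbf x)=\mathbf n\cdot M(r)\mathbf n,\qquad M(r)=\frac{\lambda}{r^3}D+\frac{r^2}{2}E. \tag{1}$$

The planar flow of Ref. [3] has nonzero components $E_{12}=E_{21}=P$. The axisymmetric flow is $E=PD$, and negative $P$ means compression along the field.

To lowest order in the concentration, the steady pair correlation function obeys

$$\nabla\cdot(\nabla g-g\nabla\Phi)=0\quad(r>1),\qquad \partial_rg=g\,\partial_r\Phi\quad(r=1),\qquad g\to1\quad(r\to\infty). \tag{2}$$

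For $E\ne0$ the function $e^\Phi$ violates the last condition.

Let $S_r$ be the sphere of radius $r$. The relative motion has the generator

$$L=\Delta+\nabla\Phi\cdot\nabla=e^{-\Phi}\nabla\cdot e^{\Phi}\nabla .$$

The function $h=ge^{-\Phi}$ satisfies $Lh=0$, with $\partial_rh=0$ on $S_1$. Since $D$ and $E$ are traceless,

$$\Delta\Phi=0,\qquad \oint_{S_r}\partial_r\Phi=0,\qquad Le^{-\Phi}=0. \tag{3}$$

With $\varepsilon=|E|$ the operator norm, we introduce the scales

$$\ell=\min\{(\lambda/\varepsilon)^{1/5},\lambda^{1/3}\},\qquad \Lambda=\lambda/\ell^3=\max\{\lambda^{2/5}\varepsilon^{3/5},1\}. \tag{4}$$

The magnetic force dominates for $r\ll\ell$. For $r$ comparable to $\ell$, the derivatives of $\Phi$ of order $j$ are $O(\Lambda\ell^{-j})$.

By *strong coupling* we mean $\ell\ge\ell_0$, for a sufficiently large absolute constant $\ell_0$. Equivalently, $\lambda\ge\ell_0^3$ and $\varepsilon\le\lambda/\ell_0^5$. The letters $C$ and $c$ denote positive constants independent of $\lambda$ and $E$. The sign $\simeq$ means that the ratio of the two sides tends to one.

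## 3. The pair correlation function and the association constant

For all $\lambda$ and $E$, problem (2) has exactly one solution. It is positive and even, and it takes the value $1$ somewhere on every sphere $S_r$. In Appendix A we obtain it as a limit of solutions $g_R$ with $g_R=1$ on $S_R$.

Let $q(\mathbf x)$ be the probability that a pair starting at $\mathbf x$ ever comes into contact. It is the increasing limit of the solutions of

$$Lq_R=0,\qquad q_R=1\ \text{on }S_1,\qquad q_R=0\ \text{on }S_R.$$

On $S_1$ put $w=-\partial_rq\ge0$, and define

$$k=\oint_{S_1}w,\qquad \mathcal C=\oint_{S_1}e^\Phi w,\qquad F=\frac{k}{\mathcal C}. \tag{5}$$

The fields $e^\Phi(h_R\nabla q_R-q_R\nabla h_R)$, with $h_R=g_Re^{-\Phi}$, and $\nabla q_R+q_R\nabla\Phi$ are divergence free. Hence, using (3),

$$\oint_{S_1}g_R\,\partial_rq_R=\oint_{S_R}\partial_rq_R=\oint_{S_1}\partial_rq_R .$$

The second equality is a form of Brenner's flow-reversal theorem [14]. It identifies $k$ with the capture rate of an absorbing sphere. Letting $R\to\infty$ gives the exact sum rule

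$$\oint_{S_1}h\,d\nu=F,\qquad d\nu=\frac{e^\Phi w}{\mathcal C}\,dS, \tag{6}$$

where $\nu$ is a probability measure.

We call a pair bound when its magnetic binding energy is at least half the maximum. This defines the region

$$W=\{r\ge1,\ \mathbf n\cdot D\mathbf n\ge r^3\}.$$

Appendix B shows that at strong coupling the average (6) becomes a pointwise statement:

$$g=F\,e^{\Phi}\,\bigl[1+O(e^{-\lambda/20})\bigr]\quad\text{on }W, \tag{7}$$

uniformly in the flow.

At number density $\rho$, in units of $d^{-3}$, the number of bonds per particle is $\rho K$ to lowest order. The association constant $K$ is

$$K=\frac12\int_Wg=F\,K_B\,\bigl[1+O(e^{-\lambda/20})\bigr],\qquad K_B=\frac12\int_We^\Phi . \tag{8}$$

The quantity $K_B$ is the coefficient $|B|$ computed in Ref. [3]. We denote its value at rest by $K_0$. Near either pole the magnetic part of $\Phi$ is $2\lambda-6\lambda(r-1)-3\lambda\theta^2+\cdots$. For bounded $E$ and $\lambda\to\infty$, Laplace's method therefore gives

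$$K_0\simeq\frac{\pi e^{2\lambda}}{18\lambda^2},\qquad K_B\simeq K_0\,e^{\mathbf e\cdot E\mathbf e/2}. \tag{9}$$

The earlier theory amounts to setting $F=1$.

## 4. The amplitude for different flows

From now on we assume strong coupling and $\Lambda>1$. The amplitude is controlled by the level

$$\Phi_*=\min_{r>0}\ \max_{\mathbf n}\Phi(r\mathbf n). \tag{10}$$

Let $r_*$ be a minimizing radius. The inner maximum is the largest eigenvalue of $M(r)$, which is at least $|M(r)|/2$ because $M$ is traceless. Taking $r=\ell$ gives $0\le\Phi_*\le5\Lambda/2$. Since $|M(s\ell)|\ge\Lambda|2s^{-3}-s^2/2|$, it follows that $\ell/2\le r_*\le4\ell$.

We decompose the flow as

$$E=-pD+E',\qquad p=\frac{2\lambda}{r_*^5},\qquad E'=\frac{2M(r_*)}{r_*^2},\qquad |E'|\le\frac{4\Phi_*}{r_*^2}. \tag{11}$$

Thus *$\Phi_*$ vanishes if and only if the flow is a uniaxial compression along the field.*

The one-sided derivatives of the largest eigenvalue at $r_*$ are the extreme values of $\mathbf n\cdot M'(r_*)\mathbf n$ on its eigenspace. As $r_*$ is a minimum, this form vanishes for some unit vector $\mathbf n_*$ in that eigenspace. Along the corresponding ray,

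$$\Phi(yr_*\mathbf n_*)=\Phi_*u(y),\qquad u(y)=\tfrac15(3y^2+2y^{-3})\ge1. \tag{12}$$

The two extremizations in (10) can therefore be interchanged. Minimizing over $r$ first, we obtain

$$\Phi_*=\frac56\max_{\mathbf n}\Bigl[9\lambda^2(\mathbf n\cdot D\mathbf n)_+^2(\mathbf n\cdot E\mathbf n)_+^3\Bigr]^{1/5}, \tag{13}$$

where the subscript $+$ denotes the positive part.

Our general result, proved in Appendix C, is that

$$c\,\Lambda^{-1}e^{-\Phi_*}\le F\le C\,\Lambda^3e^{-\Phi_*} \tag{14}$$

for every elongational flow and field orientation, once $\Lambda$ exceeds an absolute constant.

For planar flow we evaluate (13) in the three cases of Ref. [3].

a) The field lies along the stretching axis. Both factors are largest at $\mathbf n=\mathbf e$, and

$$\Phi_*=\tfrac56(36\lambda^2P^3)^{1/5}\approx1.706\,\lambda^{2/5}P^{3/5}.$$

b) The field lies along the $x$-axis. The maximum is in the plane of the flow, at an azimuth $\varphi$ with $\cos2\varphi=\gamma=(\sqrt{41}-1)/10$. Then

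$$\Phi_*=\tfrac56\bigl[\tfrac94(1+3\gamma)^2(1-\gamma^2)^{3/2}\lambda^2P^3\bigr]^{1/5}\approx1.299\,\lambda^{2/5}P^{3/5}.$$

c) The field is normal to the plane of the flow. The maximum has $(\mathbf n\cdot\mathbf e)^2=3/5$, and

$$\Phi_*=\tfrac13(36\lambda^2P^3)^{1/5}\approx0.683\,\lambda^{2/5}P^{3/5}.$$

For axisymmetric flows we also obtain the prefactor as $\Lambda\to\infty$. For compression, $E=-pD$, Appendix D gives

$$F\simeq\frac{5}{3\sqrt2}\,\Gamma,\qquad \Gamma=pr_*^2=(4\lambda^2p^3)^{1/5}. \tag{15}$$

For extension, $E=PD$ with $P>0$, Appendix E gives

$$F\simeq\frac32\,\Phi_*e^{-\Phi_*},\qquad \Phi_*=\frac53(9\lambda^2P^3)^{1/5}. \tag{16}$$

Finally, the same Appendix D bounds $F$ for flows close to compression. With $p$ taken from (11), and $\Gamma=pr_*^2$ comparable to $\Lambda$,

$$F\le\bigl[1+o(1)\bigr]\frac{5}{3\sqrt2}\,\Gamma\qquad\text{uniformly for }\Phi_*\le8\ln\Lambda. \tag{17}$$

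## 5. The optimal flow and the average size of a chain

On $W$ the flow term of $\Phi$ is at most $\varepsilon$ in modulus. Equations (8) and (14) then give

$$\ln(K/K_0)=-\Phi_*+O(\ln\Lambda+\varepsilon). \tag{18}$$

For any fixed nonzero flow other than compression along the field, $\Phi_*$ grows as $\lambda^{2/5}$, and so $K/K_0\to0$ as $\lambda\to\infty$. This includes all four situations of Ref. [3].

For axisymmetric flows at fixed $P$, Eqs. (9), (15) and (16) yield

$$\frac K{K_0}\simeq
\begin{cases}
\dfrac52(9\lambda^2P^3)^{1/5}\exp\Bigl[P-\dfrac53(9\lambda^2P^3)^{1/5}\Bigr], & P>0,\\[3mm]
\dfrac5{3\sqrt2}(4\lambda^2|P|^3)^{1/5}\,e^{-|P|}, & P<0.
\end{cases} \tag{19}$$

The Boltzmann approximation gives $e^P$, which has the wrong trend for both signs of $P$.

We now optimize over all strengths and geometries in the strong-coupling range. The result, as $\lambda\to\infty$, is

$$\sup_{|E|\le\lambda/\ell_0^5}\frac K{K_0}\simeq\frac5{3\sqrt2}\Bigl(\frac{108}{125}\Bigr)^{1/5}e^{-3/5}\lambda^{2/5}\approx0.628\,\lambda^{2/5}. \tag{20}$$

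Moreover, every asymptotically optimal sequence of flows converges to $E=-\tfrac35D$.

The value (20) is attained by (19) at $P=-3/5$. For the upper bound, note that $\mathbf x\cdot D\mathbf x\ge1$ and $r^2\le2$ on $W$. By (8) and (11),

$$K/K_0\le2F\exp\bigl(-p/2+4\Phi_*/r_*^2\bigr). \tag{21}$$

We may assume $r_*^2\ge8$. Then (14) and (21) show that, for large $\Lambda$,

$$K/K_0\le C/\Lambda\qquad\text{whenever }\Phi_*\ge8\ln\Lambda. \tag{22}$$

Consider any sequence of flows with $K/K_0\ge c\lambda^{2/5}$. Appendix B gives $F\le e^{C\Lambda}$, and $\varepsilon\le\Lambda$, so $\Lambda\to\infty$. By (22), eventually $\Phi_*<8\ln\Lambda$, and hence $\Phi_*/r_*^2=p\Phi_*/\Gamma=o(p)$. Equations (17) and (21) now give

$$K/K_0\le C\lambda^{2/5}p^{3/5}e^{-p/4}.$$

It follows that $p$ stays in a compact subset of $(0,\infty)$, and that $E'\to0$. Equation (9) therefore applies, and with (17) it gives

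$$K/K_0\le\bigl[1+o(1)\bigr]\frac5{3\sqrt2}(4\lambda^2p^3)^{1/5}e^{-p}.$$

The function $p^{3/5}e^{-p}$ has its only maximum at $p=3/5$, which proves both assertions.

To pass from pairs to chains, Ref. [3] assigns the same association constant to every bond. Under that assumption the average size is

$$N=\tfrac12\Bigl(1+\sqrt{1+4\rho K}\Bigr)=1+\rho K+O(\rho^2). \tag{23}$$

The term of first order only counts bound pairs and does not depend on the assumption. Thus in the dilute limit Eqs. (18)–(20) give $(N-1)/(N_0-1)$ directly, where $N_0$ is the size at rest. If (23) is also adopted for long chains, then $N/N_0\simeq(K/K_0)^{1/2}$, and the largest gain is about $0.79\,\lambda^{1/5}$.

## 6. Conclusions

At strong coupling the Boltzmann factor describes the shape of a bound pair in an elongational flow, but the number of such pairs also involves the amplitude $F$. The flow changes the energy at contact by an amount of order $P$. It lowers the escape barrier, located at $r_*\gg1$, by the much larger amount $\Phi_*$. Dissociation is therefore strongly accelerated once $P\gg\lambda^{-2/3}$, well before the mechanical rupture of a pair at $P\sim\lambda$.

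Uniaxial compression along the field is the only flow which leaves the escape level unchanged. It also carries particles toward the attractive poles, and so it can favor chaining.

These results concern the pair equation with aligned moments and no hydrodynamic interactions. They are asymptotic. We have not computed $\ell_0$, so their accuracy at moderate $\lambda$ is not established. The prefactors for planar flows are only bounded, and the crossover at $\Lambda\sim1$ has not been evaluated. The use of (23) beyond first order in $\rho$ remains a modeling assumption.

## APPENDIX

We use the maximum principle, Hopf's lemma, Harnack's inequality, and the standard local estimates for elliptic and parabolic equations with bounded drift [15, 16].

### A. Existence and uniqueness

We first record an estimate which tolerates a large drift. Suppose $\Delta v+\mathbf b\cdot\nabla v=f$. Let $\mathbf x(t)$, $0\le t\le\sigma^2$, be the flow line of $\mathbf b$ starting at $\mathbf x_0$, and let $\mathcal T$ be its $\sigma$-neighborhood. If $|\nabla\mathbf b|\le C_0\sigma^{-2}$ in $\mathcal T$, then

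$$|\nabla v(\mathbf x_0)|\le C_1\bigl(\sigma^{-1}\sup_{\mathcal T}|v|+\sigma\sup_{\mathcal T}|f|\bigr), \tag{A1}$$

and, when $f=0$,

$$|v(\mathbf x_0)|\le C_1\sigma^{-1/2}\|v\|_{L^6(\mathcal T)}. \tag{A2}$$

Here $C_1$ depends only on $C_0$. Indeed, $v(\mathbf x(-t)+\mathbf z)$ solves a heat equation for $|\mathbf z|<\sigma$ and $-\sigma^2<t\le0$. Its drift $\mathbf b(\mathbf x(-t)+\mathbf z)-\mathbf b(\mathbf x(-t))$ is bounded by $C_0/\sigma$, so the interior parabolic estimates apply.

Now fix $\lambda$ and $E$. The problem $Lh_R=0$, with $\partial_rh_R=0$ on $S_1$ and $h_R=e^{-\Phi}$ on $S_R$, has a unique solution, which is positive. By (3), $g_R=e^\Phi h_R$ solves

$$\Delta g_R-\nabla\Phi\cdot\nabla g_R=0,$$

and its net current through every sphere is zero.

Suppose that $g_R>1$ on the whole of some $S_r$ with $r<R$. Hopf's lemma gives $\partial_rg_R<0$ on $S_R$. By (3), the net current through $S_R$ would then be positive, a contradiction. The case $g_R<1$ is excluded in the same way. Thus $g_R$ takes the value $1$ on every sphere.

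Harnack's inequality now bounds $g_R$ above and below on $S_2$, uniformly for large $R$. The maximum principle, applied to $h_R$ inside and to $g_R$ outside, extends the bounds to the whole domain. A subsequence therefore converges locally, with derivatives, to a positive solution $g$.

Multiplying the equation by $g_R-1$ and integrating gives

$$\int|\nabla g_R|^2=-\frac12\oint_{S_1}(g_R^2-1)\,\partial_r\Phi ,$$

which is bounded in $R$. By Sobolev's inequality, $g-1\in L^6$. Apply (A2) with $\sigma=1$. The drift has bounded gradient, so $\mathcal T$ recedes to infinity with $\mathbf x_0$. Hence $g\to1$ uniformly.

The ratio of any other solution to $g$ satisfies an elliptic equation without a zeroth-order term. It has zero normal derivative on $S_1$ and tends to $1$ at infinity, so it equals $1$. Uniqueness implies that $g$ is even.

### B. The distribution of bound pairs

We first collect some properties of $k$ and $\mathcal C$. By (3), $\int q_R\nabla\Phi\cdot\nabla q_R=0$, so $k=\lim\int|\nabla q_R|^2$. The Cauchy–Schwarz inequality along rays gives

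$$k\ge r\int q(r\mathbf n)^2\,d\mathbf n\qquad(r\ge1), \tag{B1}$$

and in particular $k\ge4\pi$.

The flux of $-\nabla q-q\nabla\Phi$ through every sphere is $k$. Dividing by $r^2$ and integrating,

$$k\Bigl(\frac1{r_1}-\frac1{r_2}\Bigr)=-\int_{r_1}^{r_2}\!dr\int q\,\partial_r\Phi\,d\mathbf n+O(1), \tag{B2}$$

with an error of at most $4\pi$.

The flux of $-e^\Phi\nabla q$ through every sphere is $\mathcal C$. Dirichlet's principle for $q_R$ gives

$$\int e^\Phi|\nabla q|^2\le\mathcal C\le\int e^\Phi|\nabla f|^2 \tag{B3}$$

for every compactly supported Lipschitz function $f$ equal to $1$ on $S_1$.

The proof of (7) has three steps.

*A rough bound.* At some point of $S_\ell$ we have $g=1$. Any two points of $S_\ell$ are joined by a chain of $O(\Lambda)$ balls of radius $\ell/(4\Lambda)$. On each ball Harnack's inequality holds with an absolute constant. Together with the maximum principle for $h$, this gives

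$$e^{-C\Lambda}\le h\le e^{C\Lambda}\qquad(1\le r\le\ell).$$

By (6) the same bounds hold for $F$. Hence $\mathcal C\ge4\pi e^{-C\Lambda}$.

*The function $h$ is nearly constant in the wells.* Let $\chi$ be a linear radial cutoff, equal to $1$ for $r\le\ell/2$ and to $0$ for $r\ge\ell$. Testing $Lh=0$ against $e^\Phi\chi^2h$ gives

$$\int e^\Phi\chi^2|\nabla h|^2\le4\int e^\Phi h^2|\nabla\chi|^2\le C\ell e^{C\Lambda}.$$

Put $W'=\{r\ge1,\ \mathbf n\cdot D\mathbf n\ge r^3/5\}\supset W$. Within a distance $1/\lambda$ of $W'$ we have $\Phi\ge\lambda/5-C\Lambda$ and $|\nabla\Phi|\le C\lambda$. The interior and Neumann estimates on the scale $1/\lambda$ bound $|\nabla h|^2$ by a constant times its local mean. Therefore

$$|\nabla h|\le C\lambda^2e^{C\Lambda-\lambda/10}\quad\text{on }W'.$$

Each point of $W'$ is joined to a pole by a path of bounded length in $W'$, and $h(\mathbf e)=h(-\mathbf e)$. The oscillation of $h$ on $W'$ thus obeys a bound of the same form.

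*The measure $\nu$ is concentrated in the wells.* By (3), the function $\psi=e^{\Phi/2}(1-q)$ satisfies

$$\Delta\psi=\tfrac14|\nabla\Phi|^2\psi,\qquad \psi=0\ \text{on }S_1 .$$

Let $\mu=\mathbf n\cdot\mathbf e$. The magnetic part of $\nabla\Phi$ has modulus

$$3\lambda r^{-4}(1-2\mu^2+5\mu^4)^{1/2}\ge\frac{6}{\sqrt5}\,\lambda r^{-4}.$$

For $r\le\ell$ the flow part is at most $\lambda r^{-4}$, so $|\nabla\Phi|\ge\frac32\lambda r^{-4}$ there. The function $\bar\psi=\exp[-\lambda/(4r^3)]$ is then a supersolution, because

$$\Delta\bar\psi=\Bigl(\frac{9\lambda^2}{16r^8}-\frac{3\lambda}{2r^5}\Bigr)\bar\psi .$$

Comparison on $S_\ell$ gives $0\le\psi\le e^{C\Lambda}\bar\psi$ for $r\le\ell$. The boundary gradient estimate on the scale $1/\lambda$ yields

$$e^\Phi w=e^{\Phi/2}\partial_r\psi\le C\lambda\,e^{C\Lambda+\lambda/10-\lambda/4}\quad\text{on }S_1\setminus W'.$$

Inserting the three estimates into (6), we find

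$$|h/F-1|\le C\lambda^2e^{C\Lambda-\lambda/10}\quad\text{on }W'.$$

Since $\Lambda\le\lambda/\ell_0^3$, this proves (7) for large enough $\ell_0$.

### C. Bounds for a general flow

On $S_{r_*}$ we have $\Phi\le\Phi_*$. Since $Le^{-\Phi}=0$, the maximum principle gives

$$1-q\le e^{\Phi_*-\Phi}\quad(r\le r_*),\qquad q\le e^{\Phi_*-\Phi}\quad(r\ge r_*). \tag{C1}$$

At $r=\ell/2$, in the directions with $\mathbf n\cdot D\mathbf n\ge1$, we have $\Phi-\Phi_*\ge5\Lambda$, and so $q\ge1/2$. Equation (B1), and Eq. (B2) with $r_1=\ell$ and $r_2=2\ell$, give

$$c\,\ell\le k\le C\ell\Lambda. \tag{C2}$$

In (B3), let $f$ fall linearly from $1$ to $0$ between $r_*$ and $r_*(1+1/\Lambda)$. In this shell $\Phi\le\Phi_*+C$, so

$$\mathcal C\le C\ell\Lambda e^{\Phi_*}. \tag{C3}$$

For the lower bound, suppose first that $\Phi_*\ge2$. Consider the radial segments $\frac12\le y=r/r_*\le2$ with $|\mathbf n-\mathbf n_*|\le c/\Lambda$. By (12), $\Phi\ge\Phi_*u(y)-\frac12$ on them. At both ends $\Phi-\Phi_*\ge2$, so (C1) shows that $q$ drops by more than $1/2$ along each segment. By Cauchy–Schwarz, each has

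$$\int e^\Phi(\partial_rq)^2r^2\,dr\ge c\,\ell e^{\Phi_*}.$$

Integration over $\mathbf n$ gives

$$\mathcal C\ge c\,\ell\Lambda^{-2}e^{\Phi_*}. \tag{C4}$$

For $\Phi_*<2$ and large $\Lambda$, (C4) follows from (D2) below. Equations (C2)–(C4) prove (14).

We shall also need a consequence of (C1). Suppose $\Phi=\phi(\mathbf X)/\eta$, where $\mathbf X=\mathbf x/r_*$, the function $\phi$ is fixed, and $\eta\to0$. Put $\phi_*=\eta\Phi_*$, and extend $q$ by $1$ inside the core. Then $q$ is a martingale along the process

$$d\mathbf X=\nabla\phi\,dt+\sqrt{2\eta}\,d\mathbf B,$$

stopped at the core. On bounded time intervals this process converges in probability to the solution of $\dot{\mathbf X}=\nabla\phi$, locally uniformly in the starting point [17]. With (C1), this gives the following rule.

**Small-noise rule.** If the deterministic path from $\mathbf X$ reaches a point with $\phi>\phi_*$ inside the unit sphere, then $q\to1$ uniformly near $\mathbf X$. If it reaches such a point outside the unit sphere, staying in $|\mathbf X|>1/2$, then $q\to0$ uniformly near $\mathbf X$.

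### D. Compression and nearby flows

Let $\Lambda\to\infty$ with $\Phi_*\le8\ln\Lambda$. Write $y=r/r_*$ and $P_2=(3\mu^2-1)/2$. By (11),

$$\Phi=\Gamma(y^{-3}-y^2)P_2+y^2\,\mathbf n\cdot M(r_*)\mathbf n,\qquad |M(r_*)|\le16\ln\Lambda. \tag{D1}$$

The first term has two rings of saddle points, at $y=1$ and $\mu^2=1/3$. Their total length is $\mathcal L=4\pi\sqrt{2/3}\,r_*$. Introduce

$$s_{\pm}=\sqrt{\kappa/2}\,\bigl(y-1\mp P_2/\sqrt2\bigr),\qquad \kappa=5\sqrt2\,\Gamma .$$

The first term of (D1) is then exactly

$$\tfrac12\,\omega(y)(s_+^2-s_-^2),\qquad \omega(y)=\frac{y^2-y^{-3}}{5(y-1)}>0,\qquad\omega(1)=1.$$

On the rings $|dP_2/d\theta|=\sqrt2$. The coordinates $r_*s_\pm/\sqrt\kappa$ are therefore orthonormal there in each meridian plane.

*Lower bound on $\mathcal C$.* Put $\Theta=\ln\Lambda$. In the tubes $|s_+|\le2\Theta$, $|s_-|\le\Theta$ we have

$$\Phi=\tfrac12(s_+^2-s_-^2)+\beta+o(1),$$

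where $\beta$ is the value of $\mathbf n\cdot M(r_*)\mathbf n$ on the ring at the same azimuth. On the faces $s_+=\pm2\Theta$ we have $\Phi-\Phi_*\to\infty$. The face $s_+=-2\Theta$ is inside $S_{r_*}$ and the other is outside. By (C1), $q$ drops by $1-o(1)$ between them. Cauchy–Schwarz in $s_+$ and (B3) give

$$\mathcal C\ge[1-o(1)]\,\frac{\int_{-\Theta}^{\Theta}e^{-s_-^2/2}\,ds_-}{\int_{-2\Theta}^{2\Theta}e^{-s_+^2/2}\,ds_+}\oint_{\rm rings}e^\beta\,dl .$$

The average of $\mathbf{nn}$ over either ring is $I/3$, so $\beta$ has mean zero. By Jensen's inequality,

$$\mathcal C\ge[1-o(1)]\,\mathcal L. \tag{D2}$$

*Upper bound on $k$.* Use (B2) with $r_1=r_*$ and $r_2=r_*(1+\Lambda^{-1/2})$. In this shell $-r_*\partial_r\Phi=5\Gamma[P_2+o(1)]$. Denoting by $\bar q(\mathbf n)$ the radial average of $q$ over the shell, we find

$$k=5\Gamma r_*\Bigl[\int\bar q\,P_2\,d\mathbf n+o(1)\Bigr]\le5\Gamma r_*\Bigl[\frac{4\pi}{3\sqrt3}+o(1)\Bigr], \tag{D3}$$

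because $\int(P_2)_+\,d\mathbf n=4\pi/(3\sqrt3)$. Equations (D2) and (D3) prove (17).

*Equality for exact compression.* Now $M(r_*)=0$ and $\Phi_*=0$. A deterministic path starting on $y=1$ moves inward if $P_2>0$ and outward if $P_2<0$. In both cases $\Phi$ becomes positive at once. The small-noise rule gives $\bar q\to1$ in the first case and $\bar q\to0$ in the second. Hence (D3) is asymptotically an equality.

To bound $\mathcal C$ from above, take $\Theta$ fixed and put $Z=\int_{-\Theta}^{\Theta}e^{-s^2/2}ds$. In (B3) choose $f=H(s_+)$, where $H$ falls from $1$ to $0$ on $[-\Theta,\Theta]$ with $H'(s)=-e^{-s^2/2}/Z$, and is constant on either side. The gradient of $f$ is supported near the closed surface $y=1+P_2/\sqrt2$, which surrounds the core. On this support $\Phi\le C\Theta^2-cs_-^2$.

The contribution from outside a fixed neighborhood of the rings is therefore exponentially small. Near the rings, dominated convergence gives

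$$\limsup\ \mathcal C/\mathcal L\le\sqrt{2\pi}/Z .$$

Letting $\Theta\to\infty$ and using (D2), we obtain $\mathcal C\simeq\mathcal L$. This proves (15).

### E. Extension along the field

Here $r_*=(3\lambda/P)^{1/5}$ and $\Phi=\phi/\eta$, with $\phi=u(y)P_2$ and $\eta=1/\Phi_*$. Since $\partial_r\Phi$ vanishes on the whole sphere $y=1$,

$$k=-r_*\int\partial_yq\,d\mathbf n,\qquad \mathcal C=-r_*\int e^{\Phi_*P_2}\,\partial_yq\,d\mathbf n\qquad(y=1). \tag{E1}$$

We work in the variable $\mathbf X$, with generator $G=\eta\Delta+\nabla\phi\cdot\nabla$. The deterministic motion is

$$\dot y=u'(y)P_2,\qquad \dot\mu=3u(y)y^{-2}\mu(1-\mu^2). \tag{E2}$$

By symmetry we may take $\mu>0$. We shall compare $q$ with the profile

$$Q=\tfrac12\,\mathrm{erfc}\,\zeta,\qquad \zeta=\sqrt{3/\eta}\,(y-1)\mu .$$

Since $u'(y)=6(y-1)+O((y-1)^2)$, direct differentiation gives, near $y=1$,

$$Gf(\zeta)=3\mu^2(f''+2\zeta f')+O\bigl((y-1)^2\bigr)f''+O\bigl(|y-1||\zeta|+\sqrt\eta\bigr)f'. \tag{E3}$$

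Fix a small $\mu_0>0$ and let $\mathcal D=\{|y-1|<\delta,\ \mu>\mu_0\}$. Constants in the comparison may depend on $\mu_0$. The first term of (E3) vanishes for $Q$. In $\mathcal D$ we have $|y-1|\le C\sqrt\eta\,|\zeta|$, and therefore $|GQ|\le C\sqrt\eta$.

The function $V=\ln(1+\zeta^2)$ satisfies $V''+2\zeta V'\ge1$. For a small fixed $\delta$ and small $\eta$, (E3) gives $GV\ge\mu_0^2$ in $\mathcal D$. By Dynkin's formula, the mean exit time from $\mathcal D$ is at most $C\ln(1/\eta)$.

Since $\dot\mu\ge0$, we also have $G[(2\mu_0-\mu)_+^3]\le C\eta$. Starting from $\mu\ge2\mu_0$, the probability of leaving through $\mu=\mu_0$ is therefore at most $C\eta\ln(1/\eta)$.

A solution of (E2) starting on either remaining face $y=1\pm\delta$ cannot cross $y=1$. It moves toward that sphere while $P_2<0$. After a bounded time $P_2$ is positive, and then $y\to0$ or $y\to\infty$, with $\phi\to\infty$. The small-noise rule shows that $q-Q\to0$ uniformly on these two faces.

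Applying Dynkin's formula to $q-Q$, we conclude that

$$|q-Q|\le o(1)+C\sqrt\eta\,\ln(1/\eta)\to0\quad\text{on }\mathcal D\cap\{\mu\ge2\mu_0\}.$$

Flow lines starting on $y=1$ stay on it and move toward the pole. We can thus apply (A1) to $q-Q$, with $\sigma=\sqrt\eta$ and a source of size $O(\eta^{-1/2})$. This gives

$$-\partial_yq=\sqrt{3\Phi_*/\pi}\,\bigl[|\mu|+o(1)\bigr]\qquad(y=1,\ |\mu|\ge3\mu_0).$$

Applied to $q$ itself, (A1) gives $|\partial_yq|\le C\sqrt{\Phi_*}$ on the whole sphere, with $C$ independent of $\mu_0$. We insert both estimates into (E1) and let $\eta\to0$, then $\mu_0\to0$. The result is

$$k\simeq2r_*\sqrt{3\pi\Phi_*},\qquad \mathcal C\simeq4r_*\sqrt{\frac{\pi}{3\Phi_*}}\;e^{\Phi_*},$$

and the ratio of these quantities is (16).
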